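\documentclass[a4paper,oneside,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand\epsilon\varepsilon
\renewcommand\phi\varphi
\renewcommand\geq\geqslant
\renewcommand\leq\leqslant

\newcommand\RR{\mathbb{R}}
\newcommand\EE{\mathbb{E}}
\newcommand{\ent}{\mathrm{Ent}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\td}{\widetilde{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}_0}

\newtheorem{The}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}

\numberwithin{equation}{section}

\title{An exact Hamilton-Jacobi semi-group on graphs and metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
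\maketitle

\begin{abstract}
Shu proved that the weak infimal-convolution operator satisfies a Hamilton-Jacobi inequality on graphs and on metric spaces with compact balls. We give a Hopf-Lax formula that solves the corresponding equation exactly, at every point and every time, on any complete metric space. The solution is unique, defines a semi-group, and is compared with Shu's operator with optimal constants. For a general convex cost, uniqueness always holds on graphs, and it holds on all complete spaces if and only if the Hamiltonian satisfies an integral condition of Osgood type. As an application, we characterize the weak transport-entropy inequality of type II.
\end{abstract}
key words: Hamilton-Jacobi equations; Global slope; Hopf-Lax formula; Weak transport-entropy inequalities

\section{Introduction}

On a complete Riemannian manifold, the equation $\partial_tv+\frac12|\nabla v|^2=0$ with a Lipschitz initial datum $f$ is solved by the Hopf-Lax semi-group
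$$
Q_tf(x)=\inf_{y}\left\{f(y)+\frac{1}{2t}d(x,y)^2\right\}.
$$
This remains true on geodesic spaces, with a local slope in place of $|\nabla v|$; see Lott and Villani \cite{LV07}, Ambrosio, Gigli and Savar\'e \cite{AGS}, and Gozlan, Roberto and Samson \cite{GRS14}. On a graph, however, all local slopes vanish and $Q_t$ is not a semi-group.
\medskip

To treat a general metric space $(X,d)$, Shu \cite{Shu} used the global slope
$$
|\tn f|(x):=\sup_{y\neq x}\frac{[f(x)-f(y)]_+}{d(x,y)},
$$
which leads to the initial value problem
\begin{equation}\label{e}
\begin{cases}
\frac{\partial}{\partial t}v(t,x)+\frac12|\tn v(t,\cdot)|^2(x)=0 & t>0,\ x\in X,\\
v(0,x)=f(x) & x\in X.
\end{cases}
\end{equation}
His substitute for $Q_t$ is the weak inf-convolution operator of Gozlan, Roberto, Samson and Tetali \cite{GRST},
$$
\tQ_tf(x):=\inf_{p\in\cP(X)}\left\{\int f\,dp+\frac1{2t}\left(\int d(x,y)\,p(dy)\right)^2\right\}.
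$$
Here $\cP(X)$ is the set of finitely supported probability measures; for Borel $f$, allowing all Borel probability measures gives the same value. The main theorem of \cite{Shu} states that, if closed balls are compact and $f$ is lower semi-continuous and bounded from below, then
\begin{equation}\label{shu}
\frac{\partial}{\partial t}\tQ_tf+\frac12|\tn\tQ_tf|^2\leq0\qquad\text{for }t>0,
\end{equation}
with equality at $t=0$. This inequality was applied to curvature of Markov chains by Fathi and Shu \cite{FS} and, to our knowledge, has not been sharpened. It does not solve \eqref{e}, since it is strict already on the two-point space. Shu also showed that, on a finite graph, no family of operators $f\mapsto\inf_y\{f(y)+D_t(y,\cdot)\}$ satisfying minimal assumptions is a semi-group.
\medskip

We show that both the equation and the semi-group property can be recovered by changing the cost $\int d(x,y)\,p(dy)$ by a factor between $1$ and $2$. Define
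\begin{equation}\label{cn}
c_0:=2,\qquad c_{n+1}:=\frac{c_n^2}{c_n-1}=c_n+1+\frac1{c_n-1}.
\end{equation}
Thus $c_1=4$, and $n+2\leq c_n\leq n+3+\log n$ for $n\geq1$. For $x\in X$ and $p\in\cP(X)$, let
$$
\td(x,p)^2:=\inf\left\{c_n\sum_{k=0}^{n-1}\EE\Big[\EE\big[d(X_k,X_{k+1})\,|\,X_k\big]^2\Big]\right\},
$$
where the infimum is over all $n\geq1$ and all Markov chains $(X_k)_{0\leq k\leq n}$, with finitely supported and possibly time-dependent transitions, such that $X_0=x$ and $X_n$ has law $p$. The Cauchy-Schwarz inequality and the choice $n=1$ give
$$
\int d(x,y)\,p(dy)\leq\td(x,p)\leq2\int d(x,y)\,p(dy).
$$
Our Hopf-Lax formula is $S_0f:=f$ and
\begin{equation}\label{hl}
S_tf(x):=\inf_{p\in\cP(X)}\left\{\int f\,dp+\frac1{2t}\td(x,p)^2\right\},\qquad t>0.
\end{equation}

By a \emph{solution} of \eqref{e} we mean a function $v\colon[0,\infty)\times X\to\RR$ such that each $v(\cdot,x)$ is continuous on $[0,\infty)$ and differentiable on $(0,\infty)$, and \eqref{e} holds at every point. No regularity or growth in $x$ is assumed.

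\begin{The}\label{thm:main}
Let $(X,d)$ be a complete metric space, and let $f\colon X\to\RR$ be lower semi-continuous and bounded from below.
\begin{description}
\item $(i)$ The function $(t,x)\mapsto S_tf(x)$ is the unique solution of \eqref{e}. It is convex and of class $\mathcal C^1$ in $t>0$, and
$$
\frac{\partial}{\partial t}S_tf(x)+\frac12|\tn S_tf|^2(x)=0\qquad\forall t>0,\ \forall x\in X.
$$
Its right derivative at $t=0$ is $-\frac12|\tn f|^2(x)\in[-\infty,0]$. Moreover $S_{t+s}f=S_t(S_sf)$ for all $s,t\geq0$.
\item $(ii)$ For all $n\geq1$ and $t>0$, the $n$-th iterate of $\tQ_t$ satisfies
$$
S_{c_nt}f\leq\tQ_t^{\,n}f\leq S_{nt}f.
$$
In particular $S_{4t}f\leq\tQ_tf\leq S_tf$, and $\tQ_{t/n}^{\,n}f\to S_tf$ pointwise.
\item $(iii)$ For all $t>0$,
$$
\frac12|\tn\tQ_tf|^2\leq-\frac{\partial}{\partial t}\tQ_tf\leq2\,|\tn\tQ_tf|^2.
$$
\end{description}
The constants $c_n$ and $n$ in $(ii)$ are optimal for each $n$, and so are both constants in $(iii)$.
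\end{The}

The left inequality in $(iii)$ is \eqref{shu}. As in \cite{Shu}, the cost $x^2/2$ can be replaced by a convex function $\alpha$ of class $\mathcal C^1$, the Hamiltonian being its Legendre transform $H=\alpha^*$. Theorem \ref{thm:main2} gives an exact semi-group for every such cost, on every metric space. On graphs the solution is always unique. Uniqueness holds on all complete spaces \emph{if and only if}
\begin{equation}\label{osgood}
\int_1^\infty\frac{d\lambda}{H(\lambda)}<\infty.
\end{equation}
This condition holds for all costs of polynomial growth. When it fails, as it does for $\alpha(x)=e^x-1-x$, there is a counterexample on a compact subset of $\RR$.
\medskip

We turn to functional inequalities, for the quadratic cost. Let $X$ be complete and separable and let $\mu$ be a Borel probability measure on $X$. For $g>0$ write $\ent_\mu(g)=\int g\log(g/\int g\,d\mu)\,d\mu$, $\|g\|_q=(\int g^q\,d\mu)^{1/q}$ and $\|g\|_0=\exp\int\log g\,d\mu$. Let $\mathcal B$ be the set of bounded lower semi-continuous functions on $X$. Shu connected the log-Sobolev inequality below with the hypercontractivity of $\tQ_t$, by the method of Bobkov, Gentil and Ledoux \cite{BGL}. The same method now applies to the larger operator $S_t$.

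\begin{Cor}\label{cormain}
Let $C>0$. The inequality
\begin{equation}\label{lsi}
\ent_\mu(e^f)\leq C\int|\tn f|^2e^f\,d\mu\qquad\forall f\in\mathcal B
\end{equation}
holds if and only if $\|e^{S_tf}\|_{\rho+t/(2C)}\leq\|e^f\|_\rho$ for all $\rho,t\geq0$ and $f\in\mathcal B$.
\end{Cor}

Marton's weak transport cost is
$$
\widetilde T_2(\nu|\mu):=\inf\int\left(\int d(x,y)\,p_x(dy)\right)^2\mu(dx),
$$
the infimum being over the probability kernels with $\int p_x\,\mu(dx)=\nu$. Let $\cH(\nu|\mu)$ denote the relative entropy. By \cite[Theorem 1.9]{Shu}, when closed balls are compact, \eqref{lsi} is equivalent, up to constants, to the transport inequality of type I, $\widetilde T_2(\mu|\nu)\leq C\cH(\nu|\mu)$. For type II, where the two measures in the cost are exchanged, only a sufficient log-Sobolev inequality is given there. On a graph that inequality is satisfied only by Dirac masses (see Section \ref{sec:examples}). Restricting it to the range of the semi-group gives a characterization.

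\begin{The}\label{thm:typeII}
The following conditions are equivalent.
\begin{description}
\item $(i)$ There is $C>0$ such that $\widetilde T_2(\nu|\mu)\leq C\cH(\nu|\mu)$ for all probability measures $\nu$.
\item $(ii)$ There is $L>0$ such that, for all $u$ of the form $S_Lf$ with $f\in\mathcal B$,
\begin{equation}\label{lsi2}
\ent_\mu(e^{-u})\leq L\int|\tn u|^2e^{-u}\,d\mu.
\end{equation}
\end{description}
One can take $L=8C$ in $(i)\Rightarrow(ii)$ and $C=6L$ in $(ii)\Rightarrow(i)$.
\end{The}

The idea of characterizing transport inequalities by restricted log-Sobolev inequalities is due to Gozlan, Roberto and Samson \cite{GRS11,GRS14}. A version for barycentric costs on $\RR^m$ is in \cite[Section 8]{GRST}.
\medskip

Apart from \cite{Shu}, the closest work on the equation is that of L\^e and Tapia-Garc\'ia \cite{LT}. They study pointwise solutions of the stationary equation $\lambda u+|\tn u|=\ell$, using in particular Perron's method \cite{Ishii} and Ekeland's principle \cite{Ekeland}, and we use these two tools as well. Time-dependent nonlocal eikonal equations, with a kernel at a fixed scale, are treated by Fadili, Forcadel, Nguyen and Zantout \cite{FFNZ}. On a finite graph, \eqref{e} is a system of ordinary differential equations and its solvability is elementary; the difficulties come from accumulation points and from unbounded data. The construction of semi-groups by iterating a supremum of simpler operators goes back to Nisio \cite{Nisio}; see \cite{BDKN} for a general theory.
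\medskip

Section \ref{sec:prelim} contains a dual formula for $\tQ_t$ and the notion of subsolution that we need. Section \ref{sec:proof} treats the equation for a general cost and deduces Theorem \ref{thm:main}. The functional inequalities are proved in Section \ref{sec:fi}, and the optimality statements in Section \ref{sec:examples}. The truncation lemma, in which \eqref{osgood} is used, is proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

\subsubsection*{Space}
Unless otherwise stated, $(X,d)$ is an arbitrary metric space. It is \emph{uniformly discrete} if $\inf_{x\neq y}d(x,y)>0$. Any connected graph with its graph distance, locally finite or not, is uniformly discrete and hence complete. For a function $u$ of $(t,x)$ we write $u(t)=u(t,\cdot)$.

\subsubsection*{Cost and inf-convolution operator}
The cost $\alpha\colon\RR^+\to\RR^+$ is convex, of class $\mathcal C^1$ and not identically zero, with $\alpha(0)=\alpha'(0)=0$. Set $l:=\lim_{r\to\infty}\alpha'(r)\in(0,\infty]$ and
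$$
H(\lambda):=\sup_{r\geq0}\{\lambda r-\alpha(r)\},\qquad H(\infty):=\infty,\qquad J:=\{\lambda\geq0:H(\lambda)<\infty\}.
$$
Then $[0,l)\subset J\subset[0,l]$. The function $H$ is convex, non-decreasing and lower semi-continuous, and $H(0)=0$. On $J$ it is continuous and, because $\alpha$ is differentiable, strictly convex and strictly increasing. In \eqref{osgood} we set $1/\infty=0$.

For $f\colon X\to\RR$ bounded from below, $t>0$ and $\lambda\in\RR^+$, let
\begin{align*}
\tQ_tf(x)&:=\inf_{p\in\cP(X)}\left\{\int f\,dp+t\alpha\left(\frac1t\int d(x,y)\,p(dy)\right)\right\},\\
f_\lambda(x)&:=\inf_{y\in X}\{f(y)+\lambda d(x,y)\}.
\end{align*}
The operator $\tQ_t$ is monotone and commutes with the addition of constants. The function $f_\lambda$ is $\lambda$-Lipschitz and $\inf f\leq f_\lambda\leq f$. The map $\lambda\mapsto f_\lambda(x)$ is concave, non-decreasing and continuous.

We call $f$ \emph{admissible} if it is bounded from below, lower semi-continuous and, when $l<\infty$, $l$-Lipschitz. In that case
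\begin{equation}\label{adm}
\sup_{\lambda\in J}f_\lambda=f.
\end{equation}
This is classical for $l=\infty$, and follows from $f_l=f$ otherwise.

\subsection{Properties of the gradient $\tn$}

For $\lambda\in\RR^+$, one has $|\tn f|(x)\leq\lambda$ if and only if $f\geq f(x)-\lambda d(x,\cdot)$, that is, $f_\lambda(x)=f(x)$. In particular $f$ is lower semi-continuous at each point where $|\tn f|$ is finite. The map $f\mapsto|\tn f|(x)$ is subadditive and positively homogeneous.

\begin{Lem}\label{lem:lsc}
If $\limsup_nw_n\leq w$ pointwise and $w_n(x)\to w(x)$, then $|\tn w|(x)\leq\liminf_n|\tn w_n|(x)$.
\end{Lem}

\begin{proof}
For $y\neq x$,
$w(x)-w(y)\leq\liminf_n(w_n(x)-w_n(y))\leq d(x,y)\liminf_n|\tn w_n|(x)$.
\end{proof}

\subsection{Properties of the operator $\tQ_t$}

The next lemma is an analogue of Hopf's formula.

\begin{Lem}\label{lem:hopf}
If $f$ is bounded from below, then
\begin{equation}\label{hopf}
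\tQ_tf(x)=\max_{\lambda\in J}\{f_\lambda(x)-tH(\lambda)\}.
\end{equation}
Consequently
\begin{equation}\label{tangent}
\tQ_tf\geq f-tH(|\tn f|).
\end{equation}
\end{Lem}

\begin{proof}
The inequality $\geq$ follows from $t\alpha(r/t)\geq\lambda r-tH(\lambda)$. For Borel $f$ this argument applies to every Borel probability measure $p$, which is why finite supports suffice in the definition of $\tQ_t$.

Conversely, let $c=\tQ_tf(x)$ and
$$
\phi(r):=\inf\left\{\int f\,dp:\ p\in\cP(X),\ \int d(x,y)\,p(dy)\leq r\right\},\qquad r\geq0.
$$
This convex function lies above $r\mapsto c-t\alpha(r_+/t)$, which is concave and finite on $\RR$. By separation there are $b,\lambda\in\RR$ such that $b-\lambda r\leq\phi(r)$ for $r\geq0$ and $c-t\alpha(r_+/t)\leq b-\lambda r$ for $r\in\RR$. The second inequality gives $\lambda\geq0$ and $b\geq c+tH(\lambda)$. The first gives $f_\lambda(x)\geq b$, since $f(y)\geq\phi(d(x,y))$. This proves \eqref{hopf}. For \eqref{tangent}, take $\lambda=|\tn f|(x)$ if this number is in $J$; otherwise the right-hand side is $-\infty$.
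\end{proof}

\subsection{Subsolutions}

\begin{Def}
Let $I=(0,T]$ or $I=(0,\infty)$. A function $u\colon I\times X\to\RR$ is a \emph{subsolution} on $I$ if each $u(\cdot,x)$ is continuous and non-increasing and, for all $(t,x)\in I\times X$,
$$
Du(t,x):=\liminf_{\eta\downarrow0}\frac{u(t-\eta,x)-u(t,x)}{\eta}\geq H\big(|\tn u(t)|(x)\big).
$$
It is a \emph{convex subsolution} if moreover each $u(\cdot,x)$ is convex. When $I$ is not mentioned, $I=(0,\infty)$.
\end{Def}

If $u$ is convex and continuous in $t$, then $-Du$ is its left derivative, and $Du\geq0$ already implies that $u$ is non-increasing. Such a function is a subsolution if and only if
\begin{equation}\label{sub}
(t-s)H(|\tn u(t)|)\leq u(s)-u(t)\qquad\text{for all }s<t\text{ in }I.
\end{equation}
In particular its gradient takes values in $J$.

\begin{Lem}\label{lem:sup}
Convex subsolutions are stable under convex combinations, and under arbitrary suprema that are finite at each point.
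\end{Lem}

\begin{proof}
The first assertion holds because $f\mapsto H(|\tn f|(x))$ is convex. A finite-valued supremum $u$ of convex subsolutions is convex, hence continuous, in $t\in(0,\infty)$. Given $(t,x)$, choose members $u_n$ of the family with $u_n(t,x)\to u(t,x)$. For $s<t$,
$$
(t-s)H(|\tn u_n(t)|(x))\leq u(s,x)-u_n(t,x).
$$
Since $H$ is non-decreasing and lower semi-continuous, Lemma \ref{lem:lsc} gives \eqref{sub} for $u$.
\end{proof}

\section{Hamilton-Jacobi equation: Proof of Theorem \ref{thm:main}}\label{sec:proof}

We study the more general problem
\begin{equation}\label{eH}
\frac{\partial}{\partial t}v(t,x)+H\big(|\tn v(t)|(x)\big)=0\quad(t>0,\ x\in X),\qquad v(0)=f,
\end{equation}
with the notion of solution given in the introduction. From now on, for $f$ bounded from below, we define $S_0f:=f$ and
\begin{equation}\label{perron}
S_tf(x):=\sup\{u(t,x):\ u\text{ is a convex subsolution and }u\leq f\},\qquad t>0.
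\end{equation}
We prove in Section \ref{sec:quad} that this agrees with \eqref{hl} for the quadratic cost.

\begin{The}\label{thm:main2}
Let $f$ be an admissible function on a metric space $X$.
\begin{description}
\item $(i)$ The function $(t,x)\mapsto S_tf(x)$ solves \eqref{eH}. It is convex and $\mathcal C^1$ in $t>0$, and its right derivative at $0$ is $-H(|\tn f|(x))$. The map $t\mapsto|\tn S_tf|(x)$ is non-increasing on $(0,\infty)$, and $S_{t+s}f=S_t(S_sf)$.
\item $(ii)$ Assume that at least one of the following holds: $(a)$ condition \eqref{osgood}; $(b)$ $X$ is uniformly discrete; $(c)$ $f$ is bounded. Then $\tQ_{t/n}^{\,n}f\to S_tf$ pointwise for each $t>0$. If in addition $X$ is complete, \eqref{eH} has no other solution.
\item $(iii)$ If \eqref{osgood} fails, there are a compact subset of $\RR$ and an admissible function on it for which \eqref{eH} has two distinct solutions.
\end{description}
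\end{The}

\begin{Rem}\label{rem:nec}
For $f$ bounded from below, admissibility is necessary. Indeed, a solution $v$ is non-increasing in $t$, and $|\tn v(t)|$ takes values in $J$ for $t>0$. So $v(t)$ is lower semi-continuous, and $l$-Lipschitz if $l<\infty$. The same is then true of $f=\sup_{t>0}v(t)$.
\end{Rem}

Items $(i)$ and $(ii)$ are proved below, and Item $(iii)$ in Section \ref{sec:examples}.

\subsection{Existence and the semi-group property}

For $\lambda\in J$, the function $f_\lambda-tH(\lambda)$ is a convex subsolution below $f$. By Lemmas \ref{lem:hopf} and \ref{lem:sup}, $(t,x)\mapsto S_tf(x)$ is therefore a convex subsolution, and
\begin{equation}\label{sandwich}
f-tH(|\tn f|)\leq\tQ_tf\leq S_tf\leq f,\qquad S_tf\geq\inf f.
\end{equation}
The operator $S_t$ is monotone and commutes with the addition of constants.

\begin{Lem}\label{lem:glue}
Let $w\leq f$ be a convex subsolution on $(0,T]$, with $w(T)$ bounded from below. Then $w(t)\leq S_tf$ for $t\leq T$, and $S_h(w(T))\leq S_{T+h}f$ for $h>0$.
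\end{Lem}

\begin{proof}
Extend $w$ by $w(T+h):=S_h(w(T))$. By \eqref{sandwich}, the extension is continuous at $T$, and its right derivative there is at least $-H(|\tn w(T)|)$. Its left derivative at $T$ is at most $-H(|\tn w(T)|)$. Hence the extension is convex in time. It is thus a convex subsolution below $f$, and \eqref{perron} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}, Item $(i)$]
Write $u(t)=S_tf$. Lemma \ref{lem:glue} gives $S_h(u(t))\leq u(t+h)$. The reverse inequality holds because $h\mapsto u(t+h)$ is a convex subsolution below $u(t)$. This is the semi-group property. With \eqref{sandwich} it yields
\begin{equation}\label{iter}
\tQ_h^{\,n}f\leq S_{nh}f,
\end{equation}
and also $u(t+h)\geq u(t)-hH(|\tn u(t)|)$.

Fix $x$ and set $g(t):=|\tn u(t)|(x)\in J$. Denoting one-sided derivatives by $\partial_t^\pm$, we have obtained
\begin{equation}\label{subgrad}
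-\partial_t^+u(t,x)\leq H(g(t))\leq-\partial_t^-u(t,x),\qquad t>0.
\end{equation}
By convexity $H(g(t))$ is non-increasing, and so is $g$.
\medskip

We now show that the two derivatives agree at each $t_0>0$. Let $a$ and $b$ be the left and right limits of $g$ at $t_0$. By \eqref{subgrad},
$$
H(a)=-\partial_t^-u(t_0,x),\qquad H(b)=-\partial_t^+u(t_0,x).
$$
Suppose that $b<a$. Choose $c\in(b,a)$ and set
$$
m:=H(a)+H(c)-2H\left(\frac{a+c}2\right)>0,\qquad\kappa:=\frac m{H(c)}.
$$
For all $r,\lambda\in J$ with $\lambda\geq a$,
\begin{equation}\label{defect}
(1+\kappa)H(r)+H(\lambda)-m\geq2H\left(\frac{r+\lambda}2\right).
\end{equation}
If $r\geq c$, this follows from convexity and $\kappa H(r)\geq m$. If $r<c$, it holds because $H(r)+H(\lambda)-2H(\frac{r+\lambda}2)$ increases with the interval $[r,\lambda]$, which contains $[c,a]$.

Let $0<\tau<t_0$, $s:=t_0-\tau$ and $\lambda:=g(s)\geq a$. We average an accelerated copy of $u$ with a cone:
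$$
w(t,y):=\frac12u\big(s+(1+\kappa)t,y\big)+\frac12\Big[u(s,x)-\lambda d(x,y)-t\big(H(\lambda)-m\big)\Big].
$$
With $r=|\tn u(s+(1+\kappa)t)|(y)$, we have $|\tn w(t)|(y)\leq(r+\lambda)/2$, while $2Dw(t,y)$ is at least the left-hand side of \eqref{defect}. So $w$ is a convex subsolution. By the choice of $\lambda$, $w(t)\leq w(0)\leq u(s)$. It follows that $w(\tau,x)\leq S_\tau(u(s))(x)=u(t_0,x)$. Using the convexity of $u(\cdot,x)$, we get
\begin{align*}
0&\geq\frac{u(t_0+\kappa\tau,x)-u(t_0,x)}\tau+\frac{u(t_0-\tau,x)-u(t_0,x)}\tau-H(\lambda)+m\\
&\geq-\kappa H(b)+H(a)-H(\lambda)+\kappa H(c).
\end{align*}
As $\tau\to0$ we have $H(\lambda)\to H(a)$, so $H(c)\leq H(b)$, a contradiction. Thus the convex function $u(\cdot,x)$ is differentiable, hence $\mathcal C^1$, and \eqref{subgrad} is the equation.
\medskip

Finally, $u(t)\to f$ pointwise as $t\to0$, by \eqref{adm}, \eqref{hopf} and \eqref{sandwich}. From \eqref{sub} and \eqref{sandwich},
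$$
H(g(t))\leq\frac{f(x)-u(t,x)}t\leq H(|\tn f|(x)).
$$
By Lemma \ref{lem:lsc}, $\liminf_{t\to0}H(g(t))\geq H(|\tn f|(x))$. This identifies the derivative at $0$.
\end{proof}

\subsection{Product formula and uniqueness}

We show that solutions lie above the iterates of $\tQ$, and that subsolutions lie below their lower limit. Recall Ekeland's principle \cite{Ekeland}: if $w$ is lower semi-continuous and bounded from below on a complete metric space $(Z,d_Z)$, then for all $z_0\in Z$ and $\epsilon>0$ there is $z\in Z$ with $w(z)\leq w(z_0)$ and $w\geq w(z)-\epsilon d_Z(z,\cdot)$.

\begin{Lem}\label{lem:lower}
Let $X$ be complete, $f$ bounded from below and $v$ a solution of \eqref{eH}. Then $v(t)\geq\tQ_{t/n}^{\,n}f\geq\inf f$ for all $t>0$ and $n\geq1$.
\end{Lem}

\begin{proof}
The function $v$ is jointly lower semi-continuous. Indeed, if $(t_k,x_k)\to(t,x)$ and $\eta>0$, Remark \ref{rem:nec} gives
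$$
\liminf_kv(t_k,x_k)\geq\liminf_kv(t+\eta,x_k)\geq v(t+\eta,x),
$$
and we let $\eta\to0$.

Let $0\leq s<T$, $x_0\in X$ and $\lambda\in J$. We claim that, if $v(T)+\lambda d(x_0,\cdot)$ is bounded from below, then
\begin{equation}\label{cone}
v(T,x_0)\geq(v(s))_\lambda(x_0)-(T-s)H(\lambda).
\end{equation}
Otherwise there is $c>H(\lambda)$ such that
$$
w(t,y):=v(t,y)+\lambda d(x_0,y)+c(t-s)
$$
satisfies $w(T,x_0)<\inf_yw(s,y)$. On $[s,T]\times X$, with the sum metric, $w$ is lower semi-continuous and bounded from below. Let $(t,y)$ be the point given by Ekeland's principle, started at $(T,x_0)$. Then $t>s$. Varying $y$ shows that $r:=|\tn v(t)|(y)\leq\lambda+\epsilon$. Decreasing $t$ shows that $c-H(r)=\partial_tw(t,y)\leq\epsilon$. Now $r\in J$, and $H$ is non-decreasing and continuous on $J$. Letting $\epsilon\to0$ gives $c\leq H(\lambda)$, a contradiction.

Fix $x_1\in X$. The value $\lambda=|\tn v(T)|(x_1)$ satisfies the hypothesis of the claim for every $x_0$. Taking $s=0$ gives $v(T)\geq\inf f-TH(\lambda)$. So $v(T)$ is bounded from below, and \eqref{cone} holds for all $\lambda\in J$. By \eqref{hopf}, $v(T)\geq\tQ_{T-s}(v(s))$. It remains to iterate.
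\end{proof}

The next proof is a variant of the doubling of the time variable used for monotone approximation schemes. It needs no completeness.

\begin{Lem}\label{lem:upper}
Let $u$ be a bounded subsolution with $0\leq u\leq f$. For $0<t<T$,
$$
u(T)\leq\liminf_{n\to\infty}\tQ_{t/n}^{\,n}f.
$$
\end{Lem}

\begin{proof}
Let $M>\sup u$, $\beta>0$, $n>\beta t$ and $h=t/n$. For $k\geq0$ set
$$
\phi_k(s):=M(1-\beta h)^{-k}e^{-\beta s},\qquad U_k(x):=\sup_{0<s\leq T}[u(s,x)-\phi_k(s)]_+.
$$
We claim that $U_k\leq\tQ_hU_{k-1}$ for $k\geq1$. This is clear where $U_k=0$. Suppose that $U_k(x)>0$. Since $u(s,x)<\phi_k(s)$ for small $s$, the supremum is attained at some $s\in(0,T]$. Comparison with smaller times gives
$$
H(|\tn u(s)|(x))\leq Du(s,x)\leq\beta\phi_k(s).
$$
As $U_{k-1}\geq u(s)-\phi_{k-1}(s)$ on $X$, \eqref{tangent} yields
$$
\tQ_hU_{k-1}(x)\geq u(s,x)-\beta h\phi_k(s)-\phi_{k-1}(s)=u(s,x)-\phi_k(s)=U_k(x).
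$$
This proves the claim. Since $U_0\leq f$, we obtain $u(T)-\phi_n(T)\leq\tQ_{t/n}^{\,n}f$. As $n\to\infty$, $\phi_n(T)\to Me^{-\beta(T-t)}$. We conclude by letting $\beta\to\infty$.
\end{proof}

To remove the boundedness assumption we use the following lemma, whose proof is in the Appendix.

\begin{Lem}[Truncation]\label{lem:trunc}
Assume that \eqref{osgood} holds or that $X$ is uniformly discrete. Let $u$ be a subsolution with $0\leq u\leq f$, let $x_0\in X$ and $0<t_0<T$. There is a bounded subsolution $\bar u$ with $0\leq\bar u\leq f$ and $\bar u(t_0,x_0)\geq u(T,x_0)$.
\end{Lem}

\begin{proof}[Proof of Theorem \ref{thm:main2}, Item $(ii)$]
We may assume that $\inf f=0$. Let $u$ be any subsolution with $0\leq u\leq f$, and let $x_0\in X$ and $0<t<t_0<T$. Take $\bar u$ from Lemma \ref{lem:trunc} in cases $(a)$ and $(b)$, and $\bar u=u$ in case $(c)$. By Lemma \ref{lem:upper},
$$
u(T,x_0)\leq\bar u(t_0,x_0)\leq\liminf_n\tQ_{t/n}^{\,n}f(x_0).
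$$
Letting $T\downarrow t$ gives $u(t)\leq\liminf_n\tQ_{t/n}^{\,n}f$.

Applied to $u(t)=S_tf$, this and \eqref{iter} prove the product formula. Now let $X$ be complete and let $v$ be a solution. By Lemma \ref{lem:lower}, $v$ is a subsolution with $0\leq v\leq f$, and $v(t)\geq\tQ_{t/n}^{\,n}f$. Hence $v(t)=\lim_n\tQ_{t/n}^{\,n}f=S_tf$.
\end{proof}

\subsection{The quadratic cost}\label{sec:quad}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $H(\lambda)=\lambda^2/2$ satisfies \eqref{osgood}. So Theorem \ref{thm:main2} gives Item $(i)$ for the operator \eqref{perron}. We prove Item $(ii)$ for this operator, and then identify it with \eqref{hl}.

For $a>0$, the map $u\mapsto au(a\,\cdot,\cdot)$ is a bijection from the convex subsolutions below $f$ to those below $af$. Thus
\begin{equation}\label{scaling}
S_t(af)=aS_{at}f.
\end{equation}
(For the use of homogeneity to obtain estimates in time, compare B\'enilan and Crandall \cite{BC}.) By Lemma \ref{lem:sup}, $f\mapsto S_1f(x)$ is concave. Hence $t\mapsto tS_tf(x)=S_1(tf)(x)$ is concave, and lies below its tangent lines. By the equation, this reads
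\begin{equation}\label{concave}
S_sf\leq S_tf-\frac{t(s-t)}{2s}|\tn S_tf|^2\qquad\forall s,t>0.
\end{equation}
Let $h>0$, $t=c_kh$ and $s=c_{k+1}h$. By \eqref{cn}, $t(s-t)/s=h$. So \eqref{concave} and \eqref{tangent} give
$$
S_{c_{k+1}h}f\leq\tQ_h(S_{c_kh}f).
$$
Since $S_{c_0h}f\leq f$, induction yields $S_{c_nh}f\leq\tQ_h^{\,n}f$. Together with \eqref{iter}, this proves Item $(ii)$.

In particular $S_tf\leq\tQ_{t/c_n}^{\,n}f\leq S_{nt/c_n}f$. As $n/c_n\to1$, we get $S_tf=\inf_{n\geq1}\tQ_{t/c_n}^{\,n}f$. On the other hand,
$$
\tQ_h^{\,n}f(x)=\inf\left\{\EE f(X_n)+\frac1{2h}\sum_{k=0}^{n-1}\EE\Big[\EE\big[d(X_k,X_{k+1})\,|\,X_k\big]^2\Big]\right\},
$$
the infimum being over Markov chains started at $x$ with finitely supported transitions. Here $\leq$ follows by applying the definition of $\tQ_h$ at each step. For $\geq$, choose as transition from $y$ at step $k$ a measure that is $\epsilon$-optimal for $\tQ_h(\tQ_h^{\,n-k-1}f)(y)$. Taking $h=t/c_n$ and the infimum over $n$ gives \eqref{hl}.
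\medskip

We turn to Item $(iii)$. Fix $x$. The function $\lambda\mapsto f_\lambda(x)$ is bounded, continuous and concave. So the maximizer $\lambda=\lambda(t)$ in \eqref{hopf} is unique and depends continuously on $t>0$. Since $-\lambda(t)^2/2$ is a subgradient of the convex function $t\mapsto\tQ_tf(x)$, this function is differentiable and
$$
\frac\partial{\partial t}\tQ_tf(x)=-\frac{\lambda^2}2.
$$
Let $g:=|\tn\tQ_tf|(x)$. We must show that $\lambda/2\leq g\leq\lambda$. The $\lambda$-Lipschitz function $f_\lambda-t\lambda^2/2$ lies below $\tQ_tf$ and touches it at $x$, so $g\leq\lambda$. Suppose that $\lambda>0$. By maximality, $t\lambda$ is a supergradient of $r\mapsto f_r(x)$ at $\lambda$. Using $\tQ_tf\leq f$, we obtain
$$
\tQ_tf(x)=(\tQ_tf)_g(x)\leq f_g(x)\leq f_\lambda(x)+t\lambda(g-\lambda)=\tQ_tf(x)+t\lambda\left(g-\frac\lambda2\right).
$$
Hence $g\geq\lambda/2$. The optimality of the constants is shown in Section \ref{sec:examples}.
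\end{proof}

\section{Functional inequalities}\label{sec:fi}

In this section the cost is quadratic, and $X$ is complete and separable. Let $f\in\mathcal B$. By \eqref{sub}, $|\tn S_tf|^2\leq2(\sup f-\inf f)/t$. Thus $S_tf$ is bounded and Lipschitz for $t>0$, and we may differentiate in $t$ under the integral sign. For an affine function $k$, set as in \cite{BGL,Shu}
$$
F(t):=\log\|e^{S_tf}\|_{k(t)}.
$$
The function $F$ is continuous on $[0,\infty)$. When $t>0$ and $k=k(t)\neq0$, Theorem \ref{thm:main} gives
\begin{equation}\label{deriv}
k^2F'(t)\int e^{kS_tf}d\mu=k'\,\ent_\mu\big(e^{kS_tf}\big)-\frac12\int\big|\tn(|k|S_tf)\big|^2e^{kS_tf}\,d\mu.
\end{equation}

\subsection{Hypercontractivity: proof of Corollary \ref{cormain}}

\begin{proof}
Take $k(t)=\rho+t/(2C)$. If \eqref{lsi} holds, then $F'\leq0$ by \eqref{deriv}, so $F(t)\leq F(0)$.

Conversely, take $\rho=1$. We may assume that $\int|\tn f|^2d\mu<\infty$. Since $0\leq(f-S_tf)/t\leq\frac12|\tn f|^2$, dominated convergence shows that \eqref{deriv} holds for the right derivative at $0$. The inequality $F'(0)\leq0$ is then \eqref{lsi}.
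\end{proof}

\subsection{The transport inequality of type II: proof of Theorem \ref{thm:typeII}}

We use the Kantorovich duality for weak costs of \cite{GRST}: for all Borel probability measures $\mu,\nu$ and all $t>0$,
\begin{equation}\label{dual}
\frac1{2t}\widetilde T_2(\nu|\mu)=\sup\left\{\int\tQ_tf\,d\mu-\int f\,d\nu:\ f\text{ bounded and continuous}\right\}.
\end{equation}
In this form it is \cite[Theorem 1.3]{BBP}, applied with a bounded compatible metric to the cost $(x,p)\mapsto\frac1{2t}(\int d(x,y)\,p(dy))^2$. This cost is non-negative, jointly lower semi-continuous and convex in $p$, as that theorem requires.

\begin{proof}
$(i)\Rightarrow(ii)$. Let $L=8C$, $u=S_Lf$ and $w=S_{L/2}f$. By Theorem \ref{thm:main} and \eqref{concave},
$$
u=S_{4C}w\leq\tQ_Cw\qquad\text{and}\qquad w\leq u+\frac L2|\tn u|^2.
$$
Let $\nu$ be the probability measure proportional to $e^{-u}\mu$. By Jensen's inequality, \eqref{dual} and $(i)$,
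\begin{align*}
\cH(\nu|\mu)\leq\int u\,d\mu-\int u\,d\nu
&\leq\int\tQ_Cw\,d\mu-\int w\,d\nu+\frac L2\int|\tn u|^2d\nu\\
&\leq\frac12\cH(\nu|\mu)+\frac L2\int|\tn u|^2d\nu.
\end{align*}
Rearranging and multiplying by $\int e^{-u}d\mu$ gives \eqref{lsi2}.

$(ii)\Rightarrow(i)$. Let $f$ be bounded and continuous, and take $k(t)=(t-3L)/(2L)$. For $L\leq t<3L$ we have $0<|k|\leq1$, so $t/|k|\geq L$. By \eqref{scaling} and the semi-group property,
$$
|k|S_tf=S_{t/|k|}(|k|f)\in S_L(\mathcal B).
$$
Thus \eqref{lsi2} applies to $|k|S_tf$, and \eqref{deriv} gives $F(3L)\leq F(L)$. For every $\nu$ we deduce
\begin{align*}
\int\tQ_{3L}f\,d\mu\leq\int S_{3L}f\,d\mu&\leq-\log\int e^{-S_Lf}d\mu\\
&\leq-\log\int e^{-f}d\mu\leq\int f\,d\nu+\cH(\nu|\mu).
\end{align*}
By \eqref{dual}, $\widetilde T_2(\nu|\mu)\leq6L\,\cH(\nu|\mu)$.
\end{proof}

\section{Examples}\label{sec:examples}

The cost is quadratic in all but the last example.

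\subsubsection*{Convex functions on $\RR^m$}

If $f$ is convex and bounded from below, then $\tQ_tf=Q_tf$ by Jensen's inequality \cite[Proposition 2.1]{Shu}. Since $Q_t$ is a semi-group that preserves convexity, the product formula gives $S_tf=Q_tf$. So \eqref{hl} reduces to the classical formula.

\subsubsection*{The two-point space: optimality of the constants}

Let $X=\{0,1\}$, $f(0)=A>0$ and $f(1)=0$. All the functions below vanish at $1$. Solving $y'=-y^2/2$ and using \eqref{hopf}, we find
$$
S_tf(0)=\frac2{t+2/A},\qquad
\tQ_tf(0)=\begin{cases}A-tA^2/2&\text{if }tA\leq1,\\ 1/(2t)&\text{if }tA\geq1.\end{cases}
$$
If $tA\geq1$, induction and \eqref{cn} give $\tQ_t^{\,n}f(0)=2/(c_nt)$ for all $n\geq1$. Letting $A\to\infty$ shows that $c_n$ cannot be decreased in Theorem \ref{thm:main}. As $A\to0$,
$$
\tQ_t^{\,n}f(0)=A-\tfrac12ntA^2+O(A^3),\qquad S_sf(0)=A-\tfrac12sA^2+O(A^3),
$$
so $n$ cannot be increased. Finally, the ratio $-\partial_t\tQ_tf(0)/|\tn\tQ_tf|^2(0)$ equals $2$ for $tA\geq1$ and tends to $1/2$ as $t\to0$.

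\subsubsection*{The restriction in Theorem \ref{thm:typeII} is needed}

Let $\mu$ be a probability measure on a countable graph, and let $x$ satisfy $0<\mu(x)<1$. Take $u(x)=0$ and $u=M$ elsewhere. As $M\to\infty$, $\ent_\mu(e^{-u})\to-\mu(x)\log\mu(x)>0$, whereas $\int|\tn u|^2e^{-u}d\mu\leq M^2e^{-M}\to0$. So \eqref{lsi2} cannot hold for all bounded $u$.

\subsubsection*{Completeness is needed for uniqueness}

Suppose that the completion $\widehat X$ of $X$ contains a point $z\notin X$. On $\widehat X$, let $f(z)=0$ and $f=1$ elsewhere. For $t>0$ the function $S_tf$ is Lipschitz, so its gradient at a point of $X$ is the same whether computed in $X$ or in $\widehat X$. Its restriction to $X$ therefore solves \eqref{e} with initial datum $1$. It is not the constant solution, because $S_tf\leq\tQ_{t/4}f\leq2d(\cdot,z)^2/t$. Thus uniqueness characterizes completeness, as it does for the stationary equation \cite{LT}.

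\subsubsection*{Non-uniqueness on a compact set: proof of Theorem \ref{thm:main2}, Item $(iii)$}

Assume that \eqref{osgood} fails. Then $l=\infty$, and for every $\delta>0$ the positive solutions of $R'=-H(R/\delta)$ exist for all real times. They are decreasing and convex.

Set $F_0=0$ and $\delta_0=1/4$. For $n\geq1$, define successively $R_n$, $F_n$ and $\delta_n\in(0,2^{-n-2}]$ so that
$$
R_n'=-H\left(\frac{R_n}{\delta_{n-1}}\right),\quad R_n(1)=F_{n-1}+1,\quad F_n=R_n(0),\quad H\left(\frac{2^{-n}}{\delta_n}\right)\geq2^nF_n.
$$
Let $x_n:=2^{-n-1}+\delta_n$ and
$$
I_n:=[x_n,2^{-n}],\qquad X:=\{0\}\cup\bigcup_{n\geq1}I_n,\qquad f(0):=0,\qquad f:=F_n\text{ on }I_n.
$$
The set $X$ is compact and $f$ is admissible. The gap between $I_{n+1}$ and $I_n$ has length $\delta_n$.
\medskip

\emph{The function $S_1f$ is unbounded.} For $0<t\leq1$, let $w(t,0)=0$ and $w(t)=R_n(t)$ on $I_n$. The sequence $R_n(t)$ is increasing in $n$. So, for $x\in I_n$, the points where $w(t)<w(t,x)$ belong to $\{0\}\cup I_1\cup\dots\cup I_{n-1}$, and are at distance at least $\delta_{n-1}$ from $x$. Hence $|\tn w(t)|(x)\leq R_n(t)/\delta_{n-1}$, and $w$ is a convex subsolution on $(0,1]$ below $f$. By Lemma \ref{lem:glue}, $S_1f\geq R_n(1)\geq n$ on $I_n$.
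\medskip

\emph{A solution that is bounded at each positive time.} For $M>0$ let $u_M(t):=S_t(\min(f,M))$ and $B_n(t):=\sup_{I_n}u_M(t)$. We first claim that, for $t>0$,
\begin{equation}\label{gap}
u_M(t+2^{-n},x_n)\leq B_{n+1}(t)+2^{-n}.
\end{equation}
Otherwise, by monotonicity in time, $u_M(s,x_n)-u_M(s,2^{-n-1})>2^{-n}$ for all $s\in[t,t+2^{-n}]$. The equation then gives $-\partial_su_M(s,x_n)\geq H(2^{-n}/\delta_n)\geq2^nF_n$ on this interval. Since $u_M(t,x_n)\leq F_n$, this forces $u_M(t+2^{-n},x_n)\leq0$, a contradiction.

Next, the product formula holds for bounded data. Using in it Dirac masses at equally spaced points between $x\in I_n$ and $x_n$, we get
$$
u_M(s+2^{-n},x)\leq u_M(s,x_n)+2^{-n}\alpha(1),\qquad s>0.
$$
Together with \eqref{gap}, and with $c:=1+\alpha(1)$, this gives
$$
B_n(t+2^{1-n})\leq B_{n+1}(t)+c\,2^{-n}.
$$
By \eqref{sub}, $u_M(t)$ is Lipschitz. It vanishes at $0$, so $B_N(t)\to0$ as $N\to\infty$. Iterating, and using monotonicity in time, we obtain
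$$
B_n(t+2^{2-n})\leq c\,2^{1-n}\qquad\forall t>0,\ n\geq1,\ M>0.
$$
For a given $t>0$, we thus have $u_M(t)\leq c$ on each $I_n$ with $2^{2-n}<t$, and $u_M(t)\leq F_n$ on the finitely many remaining intervals. So the functions $u_M(t)$ are bounded uniformly in $M$. By \eqref{sub} with $s=t/2$, they are also Lipschitz uniformly in $M$.

As $M\to\infty$, they therefore increase uniformly on $X$ to a bounded Lipschitz function $v(t)$. The operator $S_h$ is a contraction for the uniform norm, so $v(t+h)=S_h(v(t))$ for $t,h>0$. By Item $(i)$, $v$ satisfies the equation at all positive times. Since $u_M(t)\leq v(t)\leq f$ for all $M$, we have $v(t)\to f$ pointwise as $t\to0$. Hence $v$ solves \eqref{eH}, and $v(1)\neq S_1f$. \qed

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove Lemma \ref{lem:trunc}. Composing $u$ with a bounded concave function $\psi$ is not enough in general: the gradient is nonlocal, so it is multiplied by the slope $\psi(z)/z$ of a chord rather than by $\psi'(z)$. We compensate for this by a sup-convolution in time, built on the following function.

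\begin{Lem}\label{lem:psi}
Assume \eqref{osgood}, and let $1<K<2$ and $z_0>0$. There is a bounded $\mathcal C^1$ function $\psi\colon\RR^+\to\RR^+$, with $\psi(z)=z$ on $[0,z_0]$, such that for all $z>0$ the number $\gamma=\gamma(z):=z\psi'(z)/\psi(z)$ lies in $(0,1]$ and, for all $g\geq0$,
\begin{equation}\label{psi}
H(g)\leq\frac{1-\gamma}\gamma\,z\quad\Longrightarrow\quad H\left(\frac{\psi(z)}z\,g\right)\leq K(1-\gamma)\psi(z).
\end{equation}
\end{Lem}

We first deduce Lemma \ref{lem:trunc}.

\begin{proof}[Proof of Lemma \ref{lem:trunc}]
\emph{Case 1: \eqref{osgood} holds.} Choose $K\in(1,2)$ with $Kt_0<T$, then $z_0>u(T,x_0)/(T-Kt_0)$, and let $\psi$ be given by Lemma \ref{lem:psi}. Since $0<\gamma\leq1$, $\psi$ is increasing and $\psi(z)/z$ is non-increasing. For $r\geq0$ define
$$
\Psi(\sigma,r):=\sigma\psi(r/\sigma)\quad(\sigma>0),\qquad\Psi(\sigma,r):=0\quad(\sigma\leq0).
$$
The function $\Psi$ is continuous and $0\leq\Psi\leq\min(r,\sigma_+\sup\psi)$. For $\sigma,r>0$ and $z=r/\sigma$,
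$$
\partial_\sigma\Psi=(1-\gamma)\psi(z)\in[0,\sup\psi],\qquad\partial_r\Psi=\gamma\,\frac{\psi(z)}z>0.
$$
Set
$$
\bar u(t,x):=\sup_{0<s\leq T}\Psi\big(s-Kt,u(s,x)\big).
$$
This function is bounded, non-increasing and Lipschitz in $t$, and $0\leq\bar u\leq f$. The choice $s=T$ gives $\bar u(t_0,x_0)\geq u(T,x_0)$.

It remains to check the subsolution inequality at a point $(t,x)$. If $\bar u(t,x)=0$, the gradient vanishes and the inequality is clear. Otherwise the supremum is attained at some $s\in(Kt,T]$. Put
$$
\sigma=s-Kt,\quad r=u(s,x)>0,\quad z=\frac r\sigma,\quad\rho=\frac{\psi(z)}z,\quad g=|\tn u(s)|(x).
$$
Comparing $s$ with $s-\eta$ and letting $\eta\downarrow0$ gives
$$
H(g)\leq Du(s,x)\leq\frac{\partial_\sigma\Psi}{\partial_r\Psi}(\sigma,r)=\frac{1-\gamma}\gamma\,z.
$$
We have $\bar u(t,x)=\rho r$ and, for every $y$,
$$
\bar u(t,y)\geq\Psi(\sigma,u(s,y))\geq\rho\min(r,u(s,y))\geq\rho r-\rho g\,d(x,y).
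$$
Thus $|\tn\bar u(t)|(x)\leq\rho g$. Finally $\bar u(t-\eta,x)\geq\Psi(\sigma+K\eta,r)$. By \eqref{psi},
$$
D\bar u(t,x)\geq K(1-\gamma)\psi(z)\geq H(\rho g)\geq H\big(|\tn\bar u(t)|(x)\big).
$$

\emph{Case 2: \eqref{osgood} fails and $\delta:=\inf_{x\neq y}d(x,y)>0$.} The solution of $R'=-H(R/\delta)$ with $R(t_0)=u(t_0,x_0)+1$ is then positive and finite on all of $[0,\infty)$. Set $\bar u(t,x):=\min(u(t,x),R(t))$. This function is bounded by $R(0)$, and $\bar u(t_0,x_0)=u(t_0,x_0)\geq u(T,x_0)$. Moreover
$$
|\tn\bar u(t)|\leq\min\big(|\tn u(t)|,R(t)/\delta\big),\qquad D\bar u\geq\min\big(Du,H(R/\delta)\big).
$$
So $\bar u$ is a subsolution.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:psi}]
Let $\kappa:=K-1\in(0,1)$ and $G(z):=\max\{\lambda:H(\lambda)\leq z\}$. The function $G$ is concave, vanishes at $0$ and is positive on $(0,\infty)$. Hence $V(z):=G(z)/z$ is positive, continuous and non-increasing on $(0,\infty)$. By Fubini's theorem and \eqref{osgood},
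$$
\Theta(z):=\int_z^\infty V(\zeta)\,\frac{d\zeta}\zeta=\int_0^\infty\frac{d\lambda}{\max(z,H(\lambda))}<\infty,\qquad z>0.
$$
The function $\Theta$ is $\mathcal C^1$, has negative derivative and tends to $0$ at infinity.

Choose a continuous function $\gamma_0\colon(0,\infty)\to[1/K,1]$, equal to $1$ on $(0,z_0]$ and to $1/K$ on $[2z_0,\infty)$. Let $\psi_0$ solve $z\psi_0'=\gamma_0\psi_0$, with $\psi_0(z)=z$ on $[0,z_0]$. The ratio $\psi_0(z)/z$ tends to $0$ at infinity, and at $2z_0$ it is at least $1/2>\kappa/K$. So there is $z_1>2z_0$ with $K\psi_0(z_1)=\kappa z_1$. Set $\psi:=\psi_0$ on $[0,z_1]$, and define $\psi$ on $[z_1,\infty)$ by
\begin{equation}\label{defpsi}
K\,\Theta\big(K\psi(z)\big)=\Theta(\kappa z)+\kappa\,\Theta(\kappa z_1).
\end{equation}
The right-hand side lies between $\kappa\Theta(\kappa z_1)>0$ and $K\Theta(\kappa z_1)$, with the latter value at $z_1$. So $\psi$ is well defined, continuous at $z_1$ and bounded. The right-hand side is also at least $K\Theta(\kappa z)$, so $K\psi(z)\leq\kappa z$. Differentiating \eqref{defpsi} gives
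\begin{equation}\label{gamma}
K\gamma(z)=\frac{V(\kappa z)}{V(K\psi(z))}\in(0,1],\qquad z\geq z_1,
\end{equation}
with value $1$ at $z_1$. Hence $\psi$ is of class $\mathcal C^1$ and $0<\gamma\leq1$ everywhere.

We now prove \eqref{psi}. Write $\psi=\psi(z)$, $\rho=\psi/z\leq1$ and $\zeta=(1-\gamma)z/\gamma$, and suppose that $H(g)\leq\zeta$. If $\gamma\geq1/K$, convexity gives
$$
H(\rho g)\leq\rho H(g)\leq\frac{1-\gamma}\gamma\,\psi\leq K(1-\gamma)\psi.
$$
If $\gamma<1/K$, then $z>z_1$ and $\zeta>\kappa z$. By \eqref{gamma} and the monotonicity of $V$,
$$
\rho g\leq\rho\,\zeta V(\zeta)\leq\frac{1-\gamma}\gamma\,\psi\,V(\kappa z)=K(1-\gamma)\psi\,V(K\psi)\leq G\big(K(1-\gamma)\psi\big).
$$
This is again the conclusion of \eqref{psi}.
\end{proof}

\end{document}
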